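\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amssymb,amsmath,enumerate}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bB}{\mathsf{B}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\id}{\mathit{id}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newtheorem{example}{Example}[section]
\newtheorem{Def}[example]{Definition}
\newtheorem{rem}[example]{Remark}
\newtheorem{prop}[example]{Proposition}
\newtheorem{cor}[example]{Corollary}
\newtheorem{thm}[example]{Theorem}
\newtheorem{lem}[example]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof} }{\hfill$\Box$\medskip}

\begin{document}
\title{Finite complete rewrite systems for Kan extensions\\ with solvable word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The completion procedure of Brown and Heyworth gives a complete rewrite system for a Kan extension, provided that it terminates. We show that, once the acting category may be enlarged, a finite complete system exists exactly when the word problem is solvable. For groups one enlargement serves in every case: there is a finitely presented group $J$ such that a finitely presented Kan extension $K$ over a group $G$ has solvable word problem if and only if $K\times J$, over $G\times J$, has a finite complete rewrite system. In particular the direct factors of autostackable groups are exactly the finitely presented groups with solvable word problem.
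\end{abstract}

\section{Introduction}

This paper is about the existence of finite complete rewrite systems for Kan extensions. Brown and Heyworth \cite{BH} represent the elements of a Kan extension by terms $x|p$, where $x$ is a tag and $p$ is a path. Their tagged rules apply at the left end of a term, and their path rules apply anywhere after the tag. Their main theorem \cite[Theorem 6.19]{BH} supplies a procedure which returns a complete system if it terminates. It leaves open which Kan extensions have a finite complete system at all.

Solvability of the word problem is necessary. It is not sufficient, even for a group acting on itself, by an example of Bodart \cite{Bodart}. Our main result, Theorem \ref{main}, shows that it becomes sufficient after one direct product.

\begin{quote}\em
There is a finitely presented group $J$ with the following property. A finitely presented Kan extension $K$ over any group $G$ has solvable word problem if and only if the extension $K\times J$ of the same action to $G\times J$ has a finite complete rewrite system.
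\end{quote}

The group $J$ is independent of $G$ and $K$, and nothing is assumed about the word problem of $G$ itself. As special cases we find that:
\begin{enumerate}[i)]
\item a finitely presented group $G$ has solvable word problem if and only if $G\times J$ is autostackable;
\item a finitely generated group has solvable word problem if and only if it embeds in an autostackable group;
\item neither autostackability nor the existence of a regular normal form passes to direct factors;
\item a finitely generated subgroup of a finitely presented group $G$ has decidable membership if and only if its cosets in $G\times J$ have a finite complete rewrite system.
\end{enumerate}
For an arbitrary category we prove a weaker and more elementary result, Theorem \ref{cats}, in which new objects take the place of $J$.

Completeness here means completeness on terms, as defined in \cite{BH}. We construct the systems directly, and do not claim that the procedure of \cite{BH} finds them. Section \ref{limits} explains why that cannot be expected.

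The closest earlier work is on autostackable groups, introduced by Brittenham, Hermiller and Holt \cite{BHH}. Our flows are their flow functions, transferred to actions. The class includes groups with finite complete presentations, groups with prefix-closed automatic normal forms \cite{BHH}, and closed $3$-manifold groups \cite{BHS}. Its closure properties and Dehn functions are studied in \cite{BHJ,HM}. Bauer \cite{Bauer} treats arbitrary solvable word problems by rewriting in two phases, and Theorem \ref{cats} uses the machine simulations of Bauer and Otto \cite{BO}. Gray and Linton \cite{GL} obtain stable existence results, with two-sided rules, for graphs of free groups. Embeddings of groups with solvable word problem in simple groups of type $F_\infty$ have recently been announced \cite{OAI}. That is a different conclusion, and we do not use it.

The proof has three parts. A machine acting on Thompson's group $V$ supplies regular normal forms (Section \ref{regular}). The Rips construction \cite{Rips} then supplies normal forms which can be reached by bounded moves (Section \ref{filling}). Some copies of $\bZ$ allow a finite automaton to choose those moves (Section \ref{automaton}). The first part uses an idea of Maurer and Rhodes \cite{MR}, and the third an idea of Davis \cite{Davis}. The second was suggested by Dierker's theorem \cite{Dierker} that a contractible polyhedron becomes collapsible when multiplied by a cube.

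\section{Kan Extensions and Complete Systems}

We keep the notation of \cite{BH}. A presentation $kan\lan\Gamma|\Delta|RelB|X|F\ran$ consists of a graph $\Gamma$, a presentation $cat\lan\Delta|RelB\ran$ of a category $\bB$, and graph morphisms $X$ and $F$ from $\Gamma$ to sets and to the free category on $\Delta$. It is \textbf{finite} if $\Gamma$, $\Delta$, $RelB$ and the sets $XA$ are finite. A \textbf{term} $x|p$ consists of a \textbf{tag} $x\in XA$ and a path $p$ starting at $FA$.

By \cite[Theorem 5.7]{BH}, the Kan extension $K$ is the set $T$ of terms modulo $RelB$ and the relations $x|(Fa)q=x\cdot a|q$, with $\bB$ acting on the right. We call the class of a term its \textbf{value}. The \textbf{word problem} for $K$ is to decide whether two terms have the same value. Its solvability does not depend on the finite presentation.

A rewrite system $R=(R_T,R_P)$ consists of pairs $(t,t')$ of terms with the same target, and pairs $(l,r)$ of parallel paths. These give reductions $tq\to t'q$ and $x|plq\to x|prq$.

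\begin{Def}
The Kan extension $K$ has a \textbf{finite complete rewrite system} if, for some finite presentation of its data, there is a finite $R$ such that $\to$ is Noetherian and confluent on $T$ and generates the relation of having equal values.
\end{Def}

To check this it is enough to show that the rules preserve values, that $\to$ is Noetherian, and that distinct irreducible terms have distinct values.

Suppose that $\bB$ is a group $G$, so that $K$ is a right $G$-set $Y$. Form the finite graph whose vertices are the tags, with an edge labelled $Fa$ from $x$ to $x\cdot a$. Its components correspond to the orbits of $Y$, and the labels of the closed paths at a tag form the stabiliser of its value. So $Y$ is of \textbf{finite type}: it has finitely many orbits, and finitely generated stabilisers. For any group $H$, the extension of the same action along the composite of $F$ with $G\to G\times H$ is $Y\times H$, with the product action.

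\section{Sections and Flows}

Let $G$ be a finitely generated group and $Y$ a $G$-set of finite type. Choose \textbf{base points} $y_1,\dots,y_r$, one in each orbit. When $Y$ is a Kan extension we choose values of tags, and in a product $Y\times H$ we use the points $(y_i,1)$. An \textbf{alphabet} is a finite generating set $\Sigma=\Sigma^{-1}$ of $G$, with $1\notin\Sigma$, which contains generators for the stabiliser of each $y_i$. An \textbf{edge} is a pair $(y,s)\in Y\times\Sigma$. It runs from $y$ to $ys$, and its inverse is $(ys,s^{-1})$. A word in $\Sigma$ labels a path from each point.

\subsection{Definitions}

\begin{Def}
A \textbf{section} is a prefix-closed set $N$ of terms $y_i|w$, with $w\in\Sigma^*$, containing exactly one term $\nu(y)$ of each value $y$. It is \textbf{regular} if each $\{w: y_i|w\in N\}$ is a regular language. An edge $(y,s)$ is a \textbf{tree edge} if $\nu(ys)=\nu(y)s$ or $\nu(y)=\nu(ys)s^{-1}$. It is a \textbf{root loop} if $y=ys$ is a base point. Tree edges and root loops are called \textbf{basic}.
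\end{Def}

A section of a group means a section for its action on itself.

\begin{Def}
A \textbf{flow} assigns to each non-basic edge $e=(y,s)$ a word $\phi(e)$ equal to $s$ in $G$, which we also regard as a path from $y$. We require that $\phi$ takes finitely many values, and that there is no infinite sequence of non-basic edges with $e_{n+1}$ on $\phi(e_n)$ for all $n$. The flow is \textbf{regular} if $N$ and all the sets $\{\nu(y):\phi(y,s)=u\}$ are regular.
\end{Def}

A group is \textbf{autostackable} if it has a section with a regular flow. This is a restatement of \cite[Definition 1.1]{BHH}. For example, $\bZ^2$ has the section $\{a^mb^n\}$, and a regular flow replaces $a^{\pm1}$ by $b^{-1}a^{\pm1}b$ when $n>0$ and by $ba^{\pm1}b^{-1}$ when $n<0$.

\begin{Def}
Fix $L\geq1$. Basic edges have \textbf{height} $0$. An edge $(y,s)$ has height at most $n+1$ if $s$ equals in $G$ a word of length at most $L$ whose path from $y$ consists of edges of height at most $n$. The section \textbf{fills} if, for some $L$, every edge has finite height.
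\end{Def}

An edge and its inverse have the same height. Regularity and filling of a section are preserved when the alphabet is enlarged.

\begin{lem}\label{compflow}
If $Y$ has solvable word problem and $N$ is a regular section which fills, then $N$ has a flow $\phi$ such that $\phi(y,s)$ is computable from $\nu(y)$ and $s$, and the edges on $\phi(e)$ have smaller height than $e$.
\end{lem}
\begin{proof}
We can compute $\nu$ by searching $N$, and so can recognise basic edges. Only finitely many equations $s=u$ with $|u|\leq L$ hold in $G$. Hence the property of having height at most $n$ is decidable, by recursion on $n$, and height is computable. Let $\phi(e)$ be the first such $u$ whose path uses only edges of smaller height.
\end{proof}

\subsection{The Rewrite System of a Flow}

\begin{prop}\label{system}
Let $Y$ be a finitely presented Kan extension over a group $G$. If $Y$ has a section with a regular flow, then it has a finite complete rewrite system.
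\end{prop}
\begin{proof}
Take a deterministic automaton for $N$, with an initial state $q_i$ for each base point and a partial transition function, all of whose states are reachable and accepting. We arrange that the state reached by $\nu(y)$ determines the orbit of $y$, the last letter of $\nu(y)$ or its absence, and the words $\phi(y,s)$. In particular no transition enters an initial state.

Present $G$ as a monoid on the \emph{plain} letters $s\in\Sigma$ and the \emph{marked} letters $(q,s,q')$. The latter are the transitions of the automaton, and $(q,s,q')$ represents $s$. Keep $\Gamma$ and $X$, and lift $F$ to these generators. Every term in $N$ has a marked copy. Treat a tag $x_i$ of value $y_i$ as a marked letter with target $q_i$.

Let $m$ be a marked letter or a tag $x_i$, with target $q$. For each plain letter $s$, exactly one of cases (a)--(d) below holds, and we include the corresponding rule. We also include all rules (e) and (f).
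\begin{enumerate}[(a)]
\item $ms\to m\,(q,s,q')$, if this transition exists.
\item $ms\to\id$, if $m$ is a marked copy of $s^{-1}$.
\item $x_i|s\to x_i|\id$, if $m=x_i$ and $s$ fixes $y_i$.
\item $ms\to m\,u$, if $q$ determines the value $u=\phi(y,s)$.
\item $mm'\to ms'$, if $m'$ is a marked copy of $s'$ whose source is not $q$.
\item $x|\id\to$ the marked copy of $\nu(y)$, for each other tag $x$, of value $y$.
\end{enumerate}
Rules involving a tag belong to $R_T$. The others are equations in $G$ and belong to $R_P$. All rules preserve values, and the irreducible terms are the marked copies of the members of $N$. It remains to prove that $\to$ is Noetherian.

\textbf{Claim} A marked copy of $\nu(y)$ followed by a plain word has a finite reduction sequence.

At most one reduction is possible at each stage. It is enough to show that $\nu(y)s$ reduces to $\nu(ys)$, both normal forms being marked. For a basic edge this takes one step. Otherwise $s$ is replaced by $\phi(y,s)$, and we use well-founded induction along the flow. This proves the Claim.

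Now suppose there is an infinite reduction sequence. Rule (f) is used at most once, so we may assume it is not used. Call a maximal string of consecutive marked letters, each target being the next source, a \emph{block}. Rules (a)--(e) never create or split a block. We may therefore assume that the number of blocks is constant, so that no block vanishes or merges with another.

Assign a step of type (a)--(d) to the block containing $m$, and a step of type (e) to the block containing $m'$. Consider the rightmost block to which infinitely many steps are assigned. From some time on no step is assigned to a later block, so (e) adds no more letters to the plain word following this block.

Precede the block by a path in the automaton from an initial state to its source, making it a marked normal form. When (e) removes the first letter of the block, transfer that letter to the added path. The steps (a)--(d) at this block are now steps of the sequence in the Claim, so there are finitely many of them. After the last one, (e) can shorten the block only finitely often. This is a contradiction.
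\end{proof}

\section{Making a Flow Regular}\label{automaton}

A \textbf{counter machine} has finitely many states and finitely many counters with values in $\bN$. Each state either halts, or increments one counter, or tests one counter and decrements it if it is not zero. Such machines compute all partial recursive functions \cite{Minsky}. The following is a version of a result of Davis \cite{Davis}.

\begin{lem}\label{halt}
There is a number $k\geq2$ such that every total recursive function $f:\bN\to\bN$ is computed, in the first counter, by a machine with $k$ counters which halts from every configuration.
\end{lem}
\begin{proof}
The function of $(e,x,t)$ which reports whether program $e$ halts on $x$ within $t$ steps, and with what output, is primitive recursive. It is therefore computed by a fixed program of nested for-loops which clears its own workspace and preserves $x$ and $t$. Such a program terminates wherever it is entered.

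Run it for $t=0,1,2,\dots$, loading an index $e$ of $f$ before each round. When halting is reported, move the output to the first counter and stop. From an arbitrary configuration this machine either halts or begins a new round. In the second case it works correctly from then on, with some values of $x$ and $t$, and it halts because $f$ is total.
\end{proof}

We fix this $k$ for the rest of the paper.

\begin{prop}\label{regflow}
Let $Y$ be of finite type, with solvable word problem and a regular section which fills. Then $Y\times\bZ^{k+2}$ has a section with a regular flow.
\end{prop}
\begin{proof}
Write points as $(y,m,n_0,\dots,n_k)$, and let $d,e_0,\dots,e_k$ be the corresponding basis of $\bZ^{k+2}$. If $\nu(y)=y_i|s_1\cdots s_l$, the new normal form is
\[
\begin{array}{ll}
y_i|s_1\cdots s_l\,d^m & \text{if } m<0,\\
y_i|s_1d\cdots s_md\,s_{m+1}\cdots s_l & \text{if } 0\leq m\leq l,\\
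y_i|s_1d\cdots s_ld\,d^{m-l} & \text{if } m>l,
\end{array}
\]
followed by $e_0^{n_0}\cdots e_k^{n_k}$. These terms form a regular section. A finite automaton reading one of them can find:
\begin{itemize}
\item the index $i$, the letter $s_l$, and the letter $s_m$ when $1\leq m\leq l$;
\item which edges $(y,s)$ are basic in $Y$;
\item the residue of $n_0$ modulo any fixed number;
\item for each of $m$, $m-l$ and the $n_j$, whether it is $-1$, $0$, $1$, smaller or larger.
\end{itemize}
The flow $\phi'$ which we define depends only on these data and the label of the edge, and so is regular. Call an edge \emph{hard} if it lies over a non-basic edge $(y,s)$ of $Y$, and \emph{easy} otherwise. All basic edges are easy.

\textbf{Easy edges.} Apart from loops, the easy edges form the Cartesian product of the forest of tree edges of $Y$ with $k+2$ lines. The length of a normal form is the distance to a base point in this product.

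Let $e$ be easy but not basic, with label $x$. Let $t$ be the last letter of the longer of the normal forms of its ends, and put $\phi'(e)=t^{-1}xt$. In each factor a vertex has at most one edge leading towards the base point. So if $e$ is not a loop, $x$ and $t$ belong to different factors, since otherwise $e$ would be a tree edge. If $e$ is a loop, then $x\in\Sigma$ and $t\notin\Sigma$. In both cases $t$ commutes with $x$, and $\phi'(e)$ consists of three easy edges. Each is a tree edge, or has both ends nearer the base point than the farther end of $e$. Thus $\phi'$ is well-founded on easy edges.

\textbf{Hard edges.} Take $\phi$ from Lemma \ref{compflow}. At a hard edge over $(y,s)$ we regard $(m,n_0,\dots,n_k)$ as a configuration of a machine with input $(\nu(y),s)$. Here $m$ is the position of a reading head on $s_1\cdots s_l$, the residue of $n_0$ modulo the number of states is the state, and $n_1,\dots,n_k$ are counters. If one of $m,n_1,\dots,n_k$ is negative, the next move adds $1$ to the first such. Otherwise the machine follows this program, which never makes them negative.
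\begin{enumerate}
\item From the start state, set the head and the counters to zero.
\item Scan the input, building a number which codes $(\nu(y),s)$.
\item By Lemma \ref{halt}, compute the position of $\phi(y,s)$ in the finite list of values of $\phi$. This function is taken to be zero on numbers which code no non-basic edge.
\item Count down through the list, and halt in a state naming a word.
\end{enumerate}
The \emph{output} is the named word if that equals $s$ in $G$, and is $s$ otherwise. Each stage terminates from every configuration. From the start state the output is $\phi(y,s)$, whatever the other coordinates may be.

If the machine has a next move, that move changes the configuration by a word $r$ of bounded length in the basis, and we put $\phi'(e)=rsr^{-1}$. If it has halted with output $u$, put $\phi'(e)=rur^{-1}$, where $r$ is the least non-negative power of $e_0$ leading to the start state.

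Let $n$ be the number of moves remaining. Give $e$ the rank $(h,n)$, where $h$ is the height of $(y,s)$ if the eventual output is $\phi(y,s)$, and $h=\omega$ otherwise. Order ranks lexicographically. If $n>0$, the only hard edge on $\phi'(e)$ has rank $(h,n-1)$. If $n=0$, the hard edges on $\phi'(e)$ are all in the start state, so the first entries of their ranks are heights. These are less than $h$, either because $h=\omega$ or because $u=\phi(y,s)$. Since easy edges lead only to easy edges, $\phi'$ is a flow.
\end{proof}

\section{Regular Sections}\label{regular}

Thompson's group $V$ acts on the right of the Cantor set $\{0,1\}^{\bN}$ by finite tables of prefix replacements. It is finitely presented, non-abelian and simple \cite{CFP}, and the tables solve its word problem. Fix a finite generating set, closed under inverses and not containing $1$. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and give a cylinder of depth $n$ the measure $2^{-n}$.

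\subsection{Preliminaries on $V$}

The first lemma is the argument of Maurer and Rhodes \cite{MR}, and the second is a ping-pong construction.

\begin{lem}\label{interp}
Every function from a finite subset of $V^n$ to $V$ is given by a word in $n$ variables and constants from $V$.
\end{lem}
\begin{proof}
By taking products, we reduce to a function which is $1$ except at one point $p$. For each other point $p'$, a variable multiplied by a constant gives a word which is trivial at $p'$ but not at $p$. If $w_1$ and $w_2$ are non-trivial at $p$, then so is $[w_1^g,w_2]$ for some constant $g$, because $V$ is simple and non-abelian. This commutator is trivial wherever $w_1$ or $w_2$ is. Repeating, we obtain a word which is non-trivial at $p$ alone. By simplicity, a product of conjugates of this word and its inverse takes any required value there.
\end{proof}

\begin{lem}\label{pingpong}
Every cylinder $C$ supports a free subgroup of $V$ of any given finite rank, with the following property. There is a cylinder $D\subset C$ such that, for every reduced word $w\neq1$, the set $Dw$ is disjoint from $D$ and has measure at most $2^{-|w|}$.
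\end{lem}
\begin{proof}
Choose distinct cylinders $D$ and $D_s$ of the same depth in $C$, where $s$ runs over the generators and their inverses. The set $C\setminus D_{s^{-1}}$ is a union of at least two cylinders of that depth. Split $D_s$ into the same number of cylinders, and let $s$ map the former cylinders onto the latter. The prescriptions for $s$ and $s^{-1}$ together define an element of $V$ supported in $C$. On $C\setminus D_{s^{-1}}$ the element $s$ at least halves measure. So if $w$ ends in $s$, then $Dw\subset D_s$, and the bound follows.
\end{proof}

Let $a$ generate such a group of rank one in the cylinder $00$, with associated cylinder $D$. The sets $Da^m$ are pairwise disjoint. Let $b$ exchange the prefixes $00$ and $01$, and put $c=[a,b]$. Since $a$ and $a^b$ have disjoint supports,
\begin{equation}\label{select}
[a^m,b]=c^m \qquad (m\in\bZ).
\end{equation}

Now let $Y$ be a $G$-set of finite type with solvable word problem. Choose a free group $\Phi$ of finite rank mapping onto $G$, and embed it in $V$ by Lemma \ref{pingpong}, using the cylinder $1$. Let $D'$ be its associated cylinder, and let $H_i\leq\Phi$ be the stabiliser of $y_i$.

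If $v=wc^m$ with $w\in\Phi$, then the measures of $D'v$ and $Dv$ bound $|w|$ and $|m|$. A finite search therefore decides whether $v\in\Phi\times\lan c\ran$, and finds $w$ if so. Hence membership in $H_i\times\lan c\ran$ is decidable.

\subsection{A Machine which Lists Cosets}

We want to list the left cosets of $H_i$ in $V$, producing a new coset at \emph{every} step of a computation. The powers of $c$ provide new cosets while the machine is otherwise occupied.

Let $\Theta_i\subset V$ consist of the elements represented by the shortlex least words in the left cosets of $H_i\times\lan c\ran$. These words form a computable set closed under taking suffixes, and $\Theta_i\neq\{1\}$. By travelling repeatedly from $1$ to each element and back, we obtain a computable sequence $g_0=1,g_1,\dots$ in $\Theta_i$. Every element occurs in it infinitely often, and $g_{l+1}=o_lg_l$ for some generator $o_l$ of $V$. In particular $g_{l+1}\neq g_l$.

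Our machine $\mathcal M$ has finitely many counters $z_0,z_1,z_2,\dots$ and an output register $g\in V$. At each step the old state and the set of zero counters determine the new state. The new state prescribes a change of at most one in each counter, and an element by which $g$ is multiplied on the left. Each state designates one of $z_0,z_1$ as \emph{active}, and every step increments the counter which was active before it.

Initially $g=1$, the counter $z_2$ holds an index for the sequence $(o_l)$, and the other counters are zero. During phase $l$ we have $g=g_l$, the active counter is $z_{l\bmod2}$, and $\mathcal M$ does the following.
\begin{enumerate}
\item If $l>0$, it empties the other of $z_0,z_1$, and records its value as the total time so far spent at $g_{l-1}$.
\item It computes $o_l$, and finds from its records the total time so far spent at $g_{l+1}$. It loads this number into the inactive counter.
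\item In one step it multiplies $g$ by $o_l$ and exchanges the roles of $z_0$ and $z_1$.
\end{enumerate}
The records and calculations use the remaining counters. We compute $o_l$ with a universal program, so $\mathcal M$ does not depend on $G$, $Y$ or $i$.

Let $g(n)$ and $m(n)$ be the values of $g$ and of the active counter after $n$ steps. By construction $m(n)$ is the number of $n'<n$ with $g(n')=g(n)$. So $n\mapsto(g(n),m(n))$ is a bijection $\bN\to\Theta_i\times\bN$. Therefore the elements
\begin{equation}\label{trans}
g(n)c^{m(n)},\qquad g(n)c^{-m(n)-1}\qquad(n\geq0)
\end{equation}
run exactly once through a left transversal for $H_i$ in $V$. The first of them is $1$.

\subsection{The Machine as an Automorphism}

Identify the states of $\mathcal M$ with distinct elements of a finite symmetric group $S$, of degree at least $3$, supported in $D$. We store configurations in \emph{registers} $g,z_0,z_1,\dots,h,h'$ with values in $V$. A counter value $m$ is stored as $a^m$. Each of $h,h'$ holds a finite list of states $q_0,q_1,q_2,\dots$, stored as $q_0q_1^aq_2^{a^2}\cdots$. The first entry of $h$ is the current state, and initially $h'$ is empty.

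Choose non-commuting $\sigma_1,\sigma_2\in S$. Then $[\sigma_1^{z_j},\sigma_2]$ equals $[\sigma_1,\sigma_2]$ if the counter $z_j$ is zero, and equals $1$ otherwise. Also $[h,\sigma]=[q_0,\sigma]$ for all $\sigma\in S$, and these commutators determine $q_0$ because $S$ has trivial centre. By Lemma \ref{interp}, any $V$-valued function of the state and the set of zero counters is therefore given by a word in the registers and constants. So one step of $\mathcal M$ is carried out by the successive assignments
\[
h':=P\,(h')^a,\qquad z_j:=z_jP_j\ \text{ for each } j,\qquad g:=P_*\,g,\qquad \text{exchange } h \text{ and } h'.
\]
Here $P$ is a word in $h$, the $z_j$ and constants, giving the new state. The words $P_j$ and $P_*$ involve only $h'$ and constants.

Let $\Psi$ be the free group whose basis consists of the registers and one letter for each generator of $V$. A configuration is a homomorphism $\kappa:\Psi\to V$ sending each of the latter letters to the generator it names. Each assignment either exchanges two basis elements, or multiplies one of them on the left and right by words in the others. It is thus precomposition with an automorphism of $\Psi$. Hence a step of $\mathcal M$ is $\kappa\mapsto\kappa\circ\alpha$ for a fixed automorphism $\alpha$. If $\psi_i$ is the initial configuration for the $i$th orbit, the configuration after $n$ steps is $\psi_i\circ\alpha^n$.

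For $j=0,1$ let $Q_j$ be a word in $h$ and constants with value $b$ when $z_j$ is active, and value $1$ otherwise. By (\ref{select}), the word $\gamma=[z_0,Q_0][z_1,Q_1]$ has value $c^{m(n)}$ after $n$ steps. Define elements of $\Psi$ by
\[
x_+=(g\gamma)^{-1},\qquad x_-=(g\gamma^{-1}c^{-1})^{-1}.
\]
Then (\ref{trans}) gives the following statement.

\begin{lem}\label{list}
As $t$ runs through the list consisting of $1$, the $\alpha^n(x_+)$ for $n\geq1$, and the $\alpha^n(x_-)$ for $n\geq0$, the element $\psi_i(t)^{-1}$ runs exactly once through a left transversal for $H_i$ in $V$.
\end{lem}

\subsection{The Section}

Let $E=\Psi\rtimes\lan\mu\ran$, where $\mu$ has infinite order and $\mu f\mu^{-1}=\alpha(f)$. Put $J_0=E\times V$. This group is finitely presented, has solvable word problem, and does not depend on $G$ or $Y$.

\begin{prop}\label{section}
If $Y$ is a $G$-set of finite type with solvable word problem, then $Y\times J_0$ has a regular section.
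\end{prop}
\begin{proof}
Choose an alphabet for $G\times E\times V$ containing $(1,\mu,1)$ and $(1,x_\pm,1)$, which we write as $\mu$ and $x_\pm$. Include also the letters $(1,f,\psi_i(f))$ for $f$ in the basis of $\Psi$, and $(s,1,s)$ for $s$ in the basis of $\Phi$. Fix $i$. Write $\tilde u$ and $\tilde w$ for the copies, in these letters, of reduced words $u\in\Psi$ and $w\in\Phi$. Consider the terms
\[
y_i|\tilde u\,\mu^p\,\tilde w,\qquad
y_i|\tilde u\,\mu^nx_+\mu^p\,\tilde w\quad(n\geq1),\qquad
y_i|\tilde u\,\mu^nx_-\mu^p\,\tilde w\quad(n\geq0),
\]
with $p\in\bZ$. They form a regular prefix-closed set. Each corresponds to an entry $t$ of the list in Lemma \ref{list}, and has value
\[
\bigl(y_iw,\ ut\mu^{n+p},\ \psi_i(u)w\bigr),
\]
where $n=0$ in the first family.

This value equals a given point $(y_iw_0,f\mu^j,v)$ exactly when
\[
p=j-n,\qquad u=ft^{-1},\qquad w=\psi_i(t)\psi_i(f)^{-1}v,\qquad w\in H_iw_0.
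\]
The first three conditions determine $p$, $u$ and $w$ from $t$. The last then says that
\[
\psi_i(t)^{-1}H_i=\psi_i(f)^{-1}vw_0^{-1}H_i.
\]
By Lemma \ref{list}, exactly one entry $t$ satisfies this.
\end{proof}

\section{Filling}\label{filling}

The section just constructed need not fill. We repair this with the theorem of Rips \cite{Rips}: every finitely presented group is the quotient of a group with a finite $C'(1/6)$ presentation by a finitely generated normal subgroup. Groups with such presentations are hyperbolic.

\begin{lem}\label{hyp}
A hyperbolic group has a regular section which fills.
\end{lem}
\begin{proof}
The shortlex normal forms give an automatic structure \cite[Theorem 3.4.5]{Epstein}. So they form a regular section, and those of elements at distance at most $3$ fellow travel with some constant $C$. Two such elements on the sphere of radius $n$ are joined within the ball of radius $n$ by a path of length at most $3C$: go back $C$ steps along one normal form (or as far as $1$), cross over, and go forward along the other.

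Take $L=3C+2$, and suppose that all edges in the ball of radius $n$ have finite height. Given any other edge in the ball of radius $n+1$, move each end which is outside the smaller ball one step back along the tree. Joining the resulting points as above shows that this edge has finite height too.
\end{proof}

\begin{prop}\label{fill}
Let $Y$ be a $G$-set of finite type with a regular section. Let $\Lambda\leq W$ be finitely generated groups, and let $\pi:\Lambda\to G$ be a surjection with finitely generated kernel. Suppose that $W$ and $\Lambda$ have regular sections which fill, and that the $W$-set $\Lambda\backslash W$ has a regular section. Then $Y\times W\times\bZ/2$ has a regular section which fills.
\end{prop}
\begin{proof}
Let $\Sigma$ be the alphabet for $Y$. Enlarge the alphabet $\Omega$ for $\Lambda$ to contain generators of $\ker\pi$ and a lift $\hat s$ of each $s\in\Sigma$. Let $\Xi\supset\Omega$ be an alphabet for both $W$ and $\Lambda\backslash W$. Let $\tau$ generate $\bZ/2$, written multiplicatively. For $\omega\in\Omega$ put $\tilde\omega=(\pi(\omega),\omega,1)$, and call these letters \emph{diagonal}. Use the alphabet consisting of $\Sigma$, $\Xi$, the diagonal letters and $\tau$.

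The new section consists of the terms
\[
\nu(y)\,p\qquad\text{and}\qquad\nu(y)\,\tau\,\tilde l\,v,
\]
where $p$, $l$ and $v$ run through the sections of $W$, $\Lambda$ and $\Lambda\backslash W$. Their values are $(y,p,1)$ and $(y\pi(l),lv,\tau)$, so every point occurs once. The set is regular and prefix-closed. We call the points with last coordinate $1$ the \emph{lower level}, and the others the \emph{upper level}.

Take $L\geq3$ large enough for the two given fillings, and large enough to express each diagonal letter in $\Sigma\cup\Xi$. Call an edge \emph{reached} if it has finite height. If three sides of a square labelled by two commuting letters are reached, so is the fourth.

(i) Every $\Xi$-edge in the lower level is reached, as is every diagonal edge at a point $(y,\lambda,\tau)$ with $\lambda\in\Lambda$. Indeed these edges form copies of the Cayley graphs of $W$ and $\Lambda$, each with its given tree.

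(ii) If the edge over $(y,s)$ is reached at one point $(y,p,1)$, then by (i) and squares it is reached at all such points. This applies when $(y,s)$ is basic in $Y$, with $p=1$. In that case the diagonal edge belonging to $\hat s$ is also reached at all these points, since its label is the product $s\hat s$. For $\omega\in\ker\pi$ we have $\tilde\omega=\omega$, so these diagonal edges are reached throughout the lower level.

(iii) Call $(y,\lambda)\in Y\times\Lambda$ \emph{good} if the $\tau$-edge at $(y,\lambda,1)$ is reached. Every $(y,1)$ is good, since its $\tau$-edge is a tree edge. If $(y,\lambda)$ is good and the $\tilde\omega$-edge at $(y,\lambda,1)$ is reached, then $(y\pi(\omega),\lambda\omega)$ is good, by (i) and a square.

We show that every $(y,\lambda)$ is good. Put $y'=y\pi(\lambda)^{-1}$, and let $\nu(y')=y_i|w'$ and $\nu(y)=y_i|w$. The element $w'\pi(\lambda)w^{-1}$ fixes $y_i$, so it equals a word $\eta$ in the labels of root loops. Thus $(w')^{-1}\eta w$ labels a path of basic edges from $y'$ to $y$, and equals $\pi(\lambda)$ in $G$. Start at the good pair $(y',1)$ and follow the diagonal lift of this path. By (ii) we arrive at a good pair $(y,\lambda')$ with $\pi(\lambda')=\pi(\lambda)$. The generators of $\ker\pi$ then take us through good pairs to $(y,\lambda)$.

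(iv) By (i), (iii) and squares, every diagonal edge at a point $(y,1,1)$ is reached. Each $s\in\Sigma$ is a diagonal letter followed by $\hat s^{-1}$, so every $\Sigma$-edge at such a point is reached. By (i) and (ii), every edge of the lower level is reached.

Each point of the upper level is joined to some $(y,1,\tau)$ by tree edges within that level. Since $\tau$ is central, squares along these paths show that all $\tau$-edges are reached. Further squares give all edges of the upper level.
\end{proof}

The group $\Lambda$ supplied by the theorem of Rips depends on $G$. The next lemma allows $W$ to be chosen once and for all.

\begin{lem}\label{container}
There is a finitely presented group $U$ with solvable word problem in which every group with a finite $C'(1/6)$ presentation embeds with decidable membership.
\end{lem}
\begin{proof}
Let $Q$ be the free product of the groups given by all such presentations, with its generators $f_1,f_2,\dots$ listed effectively. Dehn's algorithm solves the word problem in $Q$ and decides membership in each factor. As in \cite[Theorem IV.3.1]{LS}, form the HNN extension $Q'$ of $Q*\lan x,y\ran$ with relations
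\[
t^{-1}xt=y,\qquad t^{-1}(y^{-n}xy^n)t=f_nx^{-n}yx^n\quad(n\geq1).
\]
It is generated by $x$ and $t$. Killing $Q$ maps each associated subgroup isomorphically to a subgroup of the free group $\lan x,y\ran$ with decidable membership. So both associated subgroups have decidable membership, and the isomorphism between them is computable. By Britton's lemma, $Q'$ has solvable word problem, and membership in each factor of $Q$ is decidable in $Q'$.

Birget, Olshanskii, Rips and Sapir \cite{BORS} prove the following. If the word problem of a finitely generated group can be solved in time $\theta(n)$, with $\theta^4$ superadditive, then the group embeds without distortion in a finitely presented group with an isoperimetric function equivalent to $n^2\theta(n^2)^4$. Apply this to $Q'$ with a recursive $\theta$. The resulting group $U$ has solvable word problem. Since $Q'$ is undistorted, a finite search decides membership in $Q'$ and finds a representing word.
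\end{proof}

\section{The Main Theorem}

Choose a $C'(1/6)$ group $\Lambda_0$ mapping onto $U\times J_0$ with finitely generated kernel, and put
\[
W=U\times J_0\times\Lambda_0\times\bZ/2,\qquad
J=J_0\times W\times\bZ/2\times\bZ^{k+2}.
\]
Both groups are finitely presented and have solvable word problem.

\begin{thm}\label{main}
Let $K$ be the Kan extension given by a finite presentation whose target category is a group $G$. The following are equivalent:
\begin{enumerate}[i)]
\item $K$ has solvable word problem;
\item the $(G\times J)$-set $K\times J$ has a section with a regular flow;
\item the Kan extension $K\times J$ has a finite complete rewrite system.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition \ref{system} shows that ii) implies iii). A finite complete system decides equality in $K\times J$, and hence in $K$, so iii) implies i). We prove that i) implies ii).

\textbf{Claim} The group $W$ has a regular section which fills.

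By Proposition \ref{section}, $U\times J_0$ has a regular section. Apply Proposition \ref{fill} to this group acting on itself, with both $\Lambda$ and its overgroup equal to $\Lambda_0$. Lemma \ref{hyp} supplies the hypotheses, and the Claim follows.

Now let $Y$ be the $G$-set underlying $K$. By Proposition \ref{section}, the $(G\times J_0)$-set $Y\times J_0$ has a regular section. The group $G\times J_0$ is finitely presented, so there is a $C'(1/6)$ group $\Lambda$ mapping onto it with finitely generated kernel. By Lemma \ref{hyp}, $\Lambda$ has a regular section which fills. Embed $\Lambda$ in $U\leq W$ by Lemma \ref{container}.

\textbf{Claim} The $W$-set $\Lambda\backslash W$ has a regular section.

The $U$-set $\Lambda\backslash U$ is of finite type and has solvable word problem. So $(\Lambda\backslash U)\times J_0$ has a regular section, by Proposition \ref{section}. Concatenating with regular sections of $\Lambda_0$ and $\bZ/2$ proves the Claim.

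Proposition \ref{fill} now shows that $Y\times J_0\times W\times\bZ/2$ has a regular section which fills. This set is of finite type and has solvable word problem. Proposition \ref{regflow} gives a section with a regular flow on its product with $\bZ^{k+2}$, which is $Y\times J$.
\end{proof}

\section{Arbitrary Categories}

The preceding argument uses inverses throughout. For a general category we adjoin new objects, and simulate machines in the manner of \cite{BO}.

\begin{thm}\label{cats}
A finitely presented Kan extension $K$ over $\bB$ has solvable word problem if and only if there are
\begin{enumerate}[i)]
\item a finitely presented category $\bB'$ containing $\bB$ as a full subcategory, and
\item a Kan extension $K'$ over $\bB'$ with a finite complete rewrite system,
\end{enumerate}
such that $K$ is isomorphic to a subfunctor of the restriction of $K'$ to $\bB$.
\end{thm}
\begin{proof}
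Given $K'$, replace each tag of $K$ by a term for its image and reduce. This solves the word problem for $K$.

Conversely, let $K^+$ be the disjoint union of $K$ and the constant functor $\bN$. Identify each $K^+B$ computably with $\bN$. An arrow $a:B_1\to B_2$ of $\Delta$ then acts by a total recursive function $f_a$. Choose a machine $M_a$ for it by Lemma \ref{halt}.

Adjoin objects $0,\dots,k$. For $1\leq i\leq k$ adjoin arrows $s_i:i-1\to i$ and $c_i:i\to i$, and an arrow $h_B^i:i\to B$ for each object $B$ of $\bB$. For each $a:B_1\to B_2$ adjoin objects $1_a,\dots,k_a$, and write $(k+1)_a=B_2$. Adjoin arrows $c'_i:i_a\to i_a$ and $s'_{i+1}:i_a\to(i+1)_a$, and an arrow $q^i:i\to i_a$ for each state $q$ of $M_a$. We suppress $a$ from the names of these arrows. Call the $h_B^i$ and $q^i$ \emph{heads}.

In the rules below $q_0$ is the start state. The state $q$ refers to counter $j$, where $j=k+1$ if $q$ halts, and $p,r$ are its successor states.
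\[
\begin{array}{lll}
\text{start} & h^1_{B_1}a\to q_0^1s'_2\cdots s'_{k+1} & \\[2pt]
\text{left} & c_iq^i\to q^ic'_i\quad(i\geq j) & s_iq^i\to q^{i-1}s'_i\quad(i>j)\\[2pt]
\text{right} & q^ic'_i\to c_iq^i\quad(i<j) & q^is'_{i+1}\to s_{i+1}q^{i+1}\quad(i<j,\ i<k)\\[2pt]
\text{increment} & s_jq^j\to s_jp^jc'_j & \\[2pt]
\text{test} & s_jq^jc'_j\to s_jp^j & s_jq^js'_{j+1}\to s_jr^js'_{j+1}\\[2pt]
\text{halt} & q^ks'_{k+1}\to h^k_{B_2} & \\[2pt]
\text{clear} & c_ih_B^i\to h_B^i\quad(i\geq2) & s_ih_B^i\to h_B^{i-1}\quad(i\geq2)
\end{array}
\]
The increment, test and halt rules are included only for states of the corresponding kind. Let $\bB'$ have these rules and $RelB$ as relations. No new arrow or relation starts at an object of $\bB$, so $\bB$ is a full subcategory. Let $K'=\bB'(0,-)$, presented by a single tag at $0$, and let $R$ consist of the displayed rules.

A path contains at most one head, and at most one rule applies to it. So $R$ is confluent. Consider a path from $0$ to an object of $\bB$. If its head is a state of $M_a$, the numbers of letters $c_i$ and $c'_i$ specify a configuration, and reduction simulates $M_a$. The machine halts, the counters other than the first are cleared, and the next letter from $\Delta$, if there is one, starts another machine. So the path reduces to one of the form $s_1c_1^nh_B^1$. Every other path from $0$ containing a head is a prefix of such a path. Hence $R$ is Noetherian on terms.

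Finally, $s_1c_1^nh^1_{B_1}a$ reduces to $s_1c_1^{f_a(n)}h^1_{B_2}$. Since the functions $f_a$ satisfy $RelB$, applying a relation of $\bB$ to a term does not change its normal form. Thus $R$ is a finite complete system for $K'$, and $K'$ restricts to $K^+$.
\end{proof}

\section{Interpreting the Results}\label{limits}

Three natural strengthenings of Theorem \ref{main} are false.

\textbf{The factor $J$ cannot be omitted.} The irreducible terms of a finite rewrite system form a regular set. Bodart \cite{Bodart} gives a finitely presented group with solvable word problem and no regular set of unique representatives. Its action on itself has no finite complete system.

\textbf{The path rules cannot be required to give a complete presentation of $G\times J$.} By Squier's theorem \cite{Squier} that would make $H_3(G\times J)$, and hence $H_3(G)$, finitely generated. Stallings' group \cite{Stallings} has infinitely generated $H_3$, and its word problem is solvable. The procedure of \cite{BH} resolves overlaps between path rules without using a tag, so its output does contain a complete presentation. For Stallings' group it therefore diverges on every presentation of $G\times J$, although a finite system complete on terms exists.

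\textbf{The system cannot be computed from the presentation alone.} Our construction uses an algorithm for the word problem as part of its data. A procedure which succeeded without one would solve the word problem uniformly for all finitely presented groups in which it is solvable. Boone and Rogers \cite{BR} showed that this is impossible.

Two questions are not settled here. We do not know whether Theorem \ref{cats} has a direct product form for monoids. Nor have we decided whether every finitely generated monoid with solvable word problem embeds in a monoid with a finite complete presentation in the usual two-sided sense.

\section{Special Cases}

\subsection{Groups}

ORIGINAL PROBLEM: Find normal forms for a finitely presented group $G$, together with a finite means of reaching them.\\
KAN INPUT DATA: One object, no arrows, and one tag.\\
KAN EXTENSION: The action of $G$ on itself.

\begin{cor}\label{groups}
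A group $G$ is finitely presented with solvable word problem if and only if $G\times J$ is autostackable. A finitely generated group has solvable word problem if and only if it embeds in an autostackable group.
\end{cor}
\begin{proof}
Autostackable groups are finitely presented and have solvable word problem \cite{BHH}. Both properties pass to direct factors, and the second passes to finitely generated subgroups. The converse in the first statement is Theorem \ref{main}. For the second, first embed the group in a finitely presented group with solvable word problem, by the theorem of \cite{BORS} quoted in Lemma \ref{container}.
\end{proof}

If $G$ is Bodart's group, then $G\times J$ is autostackable while $G$ has no regular normal form. So neither property passes to direct factors.

\subsection{Coset Systems}

ORIGINAL PROBLEM: Find representatives for the right cosets of a finitely generated subgroup $H$ of a finitely presented group $G$.\\
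KAN INPUT DATA: One object, one tag, and a loop for each generator of $H$.\\
KAN EXTENSION: The action of $G$ on $H\backslash G$, whose word problem is equivalent to the membership problem for $H$.

\begin{cor}
Membership in $H$ is decidable if and only if the cosets of $H\times1$ in $G\times J$ have a finite complete rewrite system.
\end{cor}

This is Theorem \ref{main} for these data. It applies even when the word problem of $G$ is unsolvable.

\begin{thebibliography}{99}\small

\bibitem{Bauer} G. Bauer, $n$-level rewriting systems, \emph{Theoret. Comput. Sci.} 40 (1985) 85--99.

\bibitem{BO} G. Bauer and F. Otto, Finite complete rewriting systems and the complexity of the word problem, \emph{Acta Inform.} 21 (1984) 521--540.

\bibitem{BORS} J.-C. Birget, A. Yu. Olshanskii, E. Rips and M. V. Sapir, Isoperimetric functions of groups and computational complexity of the word problem, \emph{Ann. of Math.} 156 (2002) 467--518.

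\bibitem{Bodart} C. Bodart, Rational cross-sections, bounded generation and orders on groups, arXiv:2210.04219.

\bibitem{BR} W. W. Boone and H. Rogers, On a problem of J. H. C. Whitehead and a problem of Alonzo Church, \emph{Math. Scand.} 19 (1966) 185--192.

\bibitem{BHH} M. Brittenham, S. Hermiller and D. Holt, Algorithms and topology of Cayley graphs for groups, arXiv:1307.4981.

\bibitem{BHJ} M. Brittenham, S. Hermiller and A. Johnson, Homology and closure properties of autostackable groups, arXiv:1506.00071.

\bibitem{BHS} M. Brittenham, S. Hermiller and T. Susse, Geometry of the word problem for 3-manifold groups, arXiv:1609.06253.

\bibitem{BH} R. Brown and A. Heyworth, Using rewriting systems to compute Kan extensions and induced actions of categories, arXiv:math/9903032.

\bibitem{CFP} J. W. Cannon, W. J. Floyd and W. R. Parry, Introductory notes on Richard Thompson's groups, \emph{Enseign. Math.} 42 (1996) 215--256.

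\bibitem{Davis} M. Davis, A note on universal Turing machines, in \emph{Automata Studies}, Princeton University Press, 1956, 167--175.

\bibitem{Dierker} P. Dierker, Note on collapsing $K\times I$ where $K$ is a contractible polyhedron, \emph{Proc. Amer. Math. Soc.} 19 (1968) 425--428.

\bibitem{Epstein} D. B. A. Epstein, J. W. Cannon, D. F. Holt, S. V. F. Levy, M. S. Paterson and W. P. Thurston, \emph{Word Processing in Groups}, Jones and Bartlett, 1992.

\bibitem{GL} R. D. Gray and M. Linton, Finite complete rewriting systems for graphs of free groups with applications to free-by-cyclic, one-relator, and three-manifold groups, arXiv:2607.07496.

\bibitem{HM} S. Hermiller and C. Mart\'inez-P\'erez, HNN extensions and stackable groups, arXiv:1605.06145.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{MR} W. D. Maurer and J. L. Rhodes, A property of finite simple non-abelian groups, \emph{Proc. Amer. Math. Soc.} 16 (1965) 552--554.

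\bibitem{Minsky} M. L. Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem{OAI} OpenAI, Simple $F_\infty$ overgroups of groups with decidable word problem, preprint, September 2026, github.com/openai/math.

\bibitem{Rips} E. Rips, Subgroups of small cancellation groups, \emph{Bull. London Math. Soc.} 14 (1982) 45--47.

\bibitem{Squier} C. C. Squier, Word problems and a homological finiteness condition for monoids, \emph{J. Pure Appl. Algebra} 49 (1987) 201--217.

\bibitem{Stallings} J. Stallings, A finitely presented group whose 3-dimensional integral homology is not finitely generated, \emph{Amer. J. Math.} 85 (1963) 541--543.

\end{thebibliography}
\end{document}
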